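\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\glone}{\mathrm{gl}_1}
\newcommand{\slone}{\mathrm{sl}_1}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

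\title{The strict units of topological modular forms\\ via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Luecke computed the spectrum of strict units of topological modular forms. We give a shorter proof, in which Rezk's logarithm reduces the problem to the action of the Cartier operator on partial fractions in the $j$-invariant. The chromatic Nullstellensatz is not needed. We also correct the accompanying statement about connective $\tmf$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Main Results}

A unit of an ordinary commutative ring $X$ is the same thing as a homomorphism $\Z\to X^\times$. For an $\E_\infty$-ring $X$, a map of spectra $\Z\to\glone X$ carries more information than its underlying unit. Such maps are called \emph{strict units}, and they form the connective $\Z$-module
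\[\Gm X=\tau_{\geq0}\map(\Z,\glone X).\]
Strict units give twists of $X$-cohomology by ordinary cohomology classes, and they are closely tied to the higher roots of unity of \cite{BCSY}.

Li and Luecke \cite{LL} recently determined this spectrum for $X=\TMF$. Let $S_p\subset\F_{p^2}$ be the set of supersingular $j$-invariants in characteristic $p$, let $N_p$ be the number of Frobenius orbits in $S_p$, and put
\[A=\coker\Big(\Q\otimes\Z[j]\longrightarrow\Q\otimes\prod_p\Z[j]^\wedge_p\Big).\]
The purpose of this paper is to give a simpler proof of their result.

\begin{introthm}[Li--Luecke]\label{A}
The $\Z$-module $\Gm\TMF$ is the sum of the following Eilenberg--Mac\,Lane spectra, where brackets give the degree, $k$ runs over the integers $>1$, and $(\Z/2)^\infty$ is a countably infinite direct sum:
\[(\Z/2)^\infty\,[0],\qquad \prod_p\Z_p^{N_p}\,[2],\qquad \Big(\prod_p\Z_p^{N_p}\oplus A\Big)[3],\qquad A\,[4k-1].\]
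\end{introthm}

It is also asserted in \cite[Theorem B]{LL}, and in the last sentence of the main theorem there, that $\Gm\tmf$ is the connected cover of $\Gm\TMF$. This is false as stated. The summand $A$ in degree $3$ comes from weakly holomorphic forms of weight $2$, and no nonzero such form is holomorphic at the cusp. The assertion does hold after $p$-completion, and we prove it in the following corrected form.

\begin{introthm}\label{B}
Let $d_k$ be the rank of the group of holomorphic modular forms of weight $2k$. Then $\Gm\tmf$ is the sum of
\[\prod_p\Z_p^{N_p}\,[2],\qquad \prod_p\Z_p^{N_p}\,[3],\qquad (\widehat\Z/\Z)^{d_k}\,[4k-1]\quad(k>1).\]
The map $\Gm\tmf\to\tau_{\geq1}\Gm\TMF$ is injective on homotopy groups and has rational cofiber, so it is an equivalence after completion at any prime. Its cokernel on $\pi_3$ is $A\neq0$.
\end{introthm}

\subsection{Proof Strategy and Organization}

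The proof in \cite{LL} applies $\Gm$ to the chromatic fracture square of $\TMF$ and treats the three localizations separately. The $K(2)$-local corner rests on the chromatic Nullstellensatz \cite{BSY}, together with the cyclotomic character, Dieudonn\'e modules, the Weil pairing and the automorphism groups of supersingular curves. The other two corners involve the equation $\theta(x)=0$ for units in rings of $p$-adic modular functions, which is handled in part by a transcendence theorem.

We use none of this. We localize the \emph{spectrum of units} instead of the ring, and we discard its $\pi_0$ from the start. Since $\Z$ is $K(1)$- and $K(2)$-acyclic, the strict units at $p$ depend only on the fiber $F$ of $K(1)\vee K(2)$-localization. This fiber is $3$-truncated, and Rezk's formulas describe it in terms of Atkin's operator $U$. The key point is that $\pi_4$ consists of differentials on the $j$-line, on which $U$ is a Frobenius twist of the Cartier operator modulo $p$. That operator is locally nilpotent on poles of order at least two, so all that remains is one residue at each supersingular point. This explains the numbers $N_p$. The group $(\Z/2)^\infty$ comes from the cokernel of $f\mapsto f+f^2$ on $\overline\F_2[j]$.

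Several ingredients are due to others. The logarithms and their formulas are Rezk's \cite{Rezk}. The square \eqref{square}, the truncatedness of $F$ and the appearance of $1-U$ are due to Ando, Hopkins and Rezk \cite{AHR,Hopkins}, who used them to construct the string orientation. Wilson \cite[\S\S3--4]{Wilson} extended their analysis to level structures and studied $F$ further. These are the closest earlier works, and we claim no novelty for the link between $F$ and $U$. We reprove that link in Proposition~\ref{atkin}, because we need poles at the cusp and Witt vector coefficients; the method is Serre's approximation of $U$ by Hecke operators \cite{Serre}. The limit in Lemma~\ref{cartier} is a version of Coleman's iteration of the norm operator \cite{Coleman}, and Lemma~\ref{logs}(2) is equivalent to a calculation in \cite[\S5.1]{LL}. Rezk has studied strict units of height $2$ Lubin--Tate theories by power operations \cite{Rezk2}, and Li and Luecke suggest that such operations might give another route to their theorem. What we add is the calculation of $F$ by partial fractions and the deduction of the theorems from it.

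Sections~\ref{sec2} and~\ref{sec3} collect facts about $\TMF$ and about logarithms. Section~\ref{sec4} contains the algebra, Section~\ref{sec5} computes the strict units at one prime, and Section~\ref{sec6} assembles the primes.

\section{Facts about topological modular forms}\label{sec2}

Throughout, $\T$ is either $\TMF$ or $\Tmf$; note that $\glone\Tmf=\glone\tmf$. Modular forms are weakly holomorphic in the first case and holomorphic in the second. We use the following part of the known homotopy groups \cite{Bauer,BR,DFHH}.

\begin{prop}\label{groups}
For $w\geq0$, the map from $\pi_{2w}\T$ to integral modular forms of weight $w$ has kernel and cokernel killed by $24$, and $\pi_{2w+1}\T$ is killed by $24$. In low degrees the groups are:
\[
\begin{array}{c|ccccc}
&\pi_0&\pi_1&\pi_2&\pi_3&\pi_4\\\hline
\TMF&\Z[j]&\F_2[j]\,\eta&\F_2[j]\,\eta^2&\Z/24\,\nu&\Z[j]\cdot2c_4^2c_6/\Delta\\
\Tmf&\Z&\F_2\,\eta&\F_2\,\eta^2&\Z/24\,\nu&0
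\end{array}
\]
\end{prop}

Fix a prime $p$. Let $W=W(\Fpb)$, with Frobenius $\sigma$, and let $\Sph_W$ be the spherical Witt vectors of $\Fpb$ \cite[Example 5.2.7]{Lurie}. Put
\[R=(\T\otimes\Sph_W)^\wedge_p,\qquad R_1=L_{K(1)}R,\qquad R_2=L_{K(2)}R,\qquad R_{12}=L_{K(1)}R_2,\]
and write $\iota\colon R_1\to R_{12}$ for the natural map. The ring $R$ is $p$-complete and $L_2$-local, and $\pi_nR=(\pi_n\T\otimes W)^\wedge_p$.

Let $\K=(\KO((q))\otimes\Sph_W)^\wedge_p$. There is an $\E_\infty$-map $R_1\to\K$ realizing evaluation on the Tate curve \cite[Theorem A.8]{HL}. We identify $\pi_{4m}\K$ with $W((q))^\wedge_p$ using the standard generator of $\pi_{4m}\KO$, and call the image of a class its \emph{$q$-expansion}. For odd $m$ this convention absorbs a factor of $2$, such as the one in the table. Let $h=c_4$ if $p\leq3$, and let $h$ be the square of the Eisenstein series $E_{p-1}$ otherwise. Its $q$-expansion is $1$ modulo $p$.

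The localizations have the following standard description; see \cite[\S1.6]{Behrens}, \cite[Chapter 12]{DFHH} and \cite{Laures}.

\begin{prop}\label{local}\leavevmode
\begin{enumerate}
\item[(1)] We have $\pi_*R_1=(\pi_*R[h^{-1}])^\wedge_p$. The $q$-expansion identifies $\pi_{4m}R_1$ with the $p$-adic modular forms of weight $2m$ over $W$, and it is injective modulo every power of $p$. Moreover $\pi_{4m-1}R_1=\pi_5R_1=0$, and $\pi_iR_1=(\pi_0R_1/2)\,\eta^i$ for $i=1,2$.
\item[(2)] The group $\pi_{4m}R_{12}$ is torsion-free. The kernel of $\pi_*R_2\to\prod_{s\in S_p}\pi_*E(s)$ is torsion, where $E(s)$ is the Lubin--Tate theory of the supersingular curve over $\Fpb$ with invariant $s$.
\end{enumerate}
\end{prop}

We regard a form $f$ of weight $2$ as the differential $f\,dq/q$, so that $c_4^2c_6/\Delta$ becomes $-dj$. Inverting $h$ allows poles at the supersingular points. Partial fractions therefore give, for both choices of $\T$,
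\begin{equation}\label{pf4}
\pi_4R_1/p=\pi_4R/p\ \oplus\bigoplus_{s\in S_p,\ n\geq1}\Fpb\cdot\frac{dj}{(j-s)^n}.
\end{equation}
If $p\leq3$ then $S_p=\{0\}$, and $dj/j=-(c_6/c_4)\,dq/q\equiv-dq/q\pmod p$. At $p=2$ we write $B=\pi_0R/2$, which is $\overline\F_2[j]$ or $\overline\F_2$, and
\begin{equation}\label{pf0}
B_1=\pi_0R_1/2=B\oplus\bigoplus_{n\geq1}\overline\F_2\cdot j^{-n}.
\end{equation}

Finally, let $\sigma$ act on $W((q))^\wedge_p$ through the coefficients, and define
\[V\Big(\sum a_nq^n\Big)=\sum\sigma(a_n)q^{pn},\qquad U\Big(\sum a_nq^n\Big)=\sum\sigma(a_{pn})q^n.\]
Then $UV=\sigma^2$. The classical Hecke operator in weight $w$ satisfies $\sigma T_p=U+p^{w-1}V$.

\section{Facts about units and logarithms}\label{sec3}

For an $\E_\infty$-ring $X$ we write $\slone X=\tau_{\geq1}\glone X$ and
\[G(X)=\map(\Z,\slone X).\]
The base point components of $\Omega^\infty\slone X$ and $\Omega^\infty X$ agree, so we identify $\pi_n\slone X$ with $\pi_nX$ for $n\geq1$. To avoid confusion, $\eta\circ y$ denotes the action of the Hopf map in the spectrum of units.

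\begin{lem}\label{J}
In $\pi_*\glone\T$ we have $\eta\circ(-1)=\eta$ and $\eta\circ\eta=0$. At $p=2$, the class $\eta\in\pi_1\slone R$ does not extend to a map $\Sigma\Z\to\slone R$.
\end{lem}
\begin{proof}
Let $o=\Sigma^{-1}\tau_{\geq1}\KO$. The $J$-homomorphism $o\to\glone\Sph$ sends generators of $\pi_0o$, $\pi_1o$ and $\pi_3o$ to $-1$, $\eta$ and $\nu$. In $o$ the Hopf map carries the first generator to the second, and $\pi_2o=0$. This proves the two equations.

The $3$-skeleton of $\Z$ is $S^0\cup_\eta e^2\cup_2e^3$. A class $y\in\pi_1$ killed by the Hopf map extends over its suspension only if the Toda bracket $\langle y,\eta,2\rangle\in\pi_3/2$ vanishes. In $\KO$, the bracket $\langle\eta^2,\eta,2\rangle$ generates $\pi_4\KO/2$. By naturality under $J$, the bracket for $\eta\in\pi_1\slone R$ is $\nu$, which is nonzero in $\pi_3R/2$.
\end{proof}

\begin{cor}\label{sl}
We have $\Gm\T=\tau_{\geq0}G(\T)$.
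\end{cor}
\begin{proof}
The units of $\pi_0\T$ are $\pm1$. The unit $-1$ does not extend over $\Z$, since $\eta\circ(-1)\neq0$ and $\pi_1\Z=0$. Now apply $\map(\Z,-)$ to $\slone\T\to\glone\T\to\{\pm1\}$.
\end{proof}

The Bousfield--Kuhn functors give natural maps $\ell_i\colon\slone X\to L_{K(i)}X$ which exhibit the target as the $K(i)$-localization of the source. On $\pi_nX=\widetilde X^0(S^n)$, $n\geq1$, they are known explicitly.

\begin{thm}[{Rezk \cite[Theorems 1.9 and 1.11, \S1.12]{Rezk}}]\label{rezk}
If $X$ is $K(1)$-local and $\pi_0X$ is torsion-free, then $\ell_1=1-\theta$ on $\pi_nX$, where $\psi(x)=x^p+p\theta(x)$ is the canonical Frobenius lift. If $X$ is a Lubin--Tate theory of height $2$, then on $\pi_nX$
\[\ell_2=1-\frac1p\sum_{|H|=p}\psi_H+\frac1p\,\psi_{[p]},\]
where $\psi_H$ and $\psi_{[p]}$ are the power operations attached to the subgroups of order $p$ and to the full $p$-torsion subgroup of the formal group.
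\end{thm}

\begin{lem}\label{logs}
Let $w\geq2$ be even.
\begin{enumerate}
\item[(1)] On $\pi_{2w}R_1$ we have $\ell_1=1-p^{w-1}V$.
\item[(2)] If $p=2$ and $f\in B_1$, then $\ell_1(f\eta)=(f+f^2)\eta$ and $\ell_1(f\eta^2)=f\eta^2$.
\item[(3)] For $y\in\pi_{2w}R$, the series $z=(1-U)(1-p^{w-1}V)y$ is a modular form, and $\ell_2(y)$ maps to $\iota(z)$ in $\pi_{2w}R_{12}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $\K$ the operation $\psi$ is $\sigma$ on $W$, sends $q$ to $q^p$, and is $p^w$ on $\pi_{2w}\KO$. Hence $p\theta=\psi=p^wV$.

(2) For $f$ of degree $0$ and $x,x'$ of positive degree, the product rule for $\theta$ gives $\theta(fx)=\psi(f)\theta(x)$ and $\theta(xx')=2\theta(x)\theta(x')$. So $\theta$ vanishes on $\pi_2R_1$. Next, $\eta\,\ell_1(\eta)=\ell_1(\eta\circ\eta)=0$, and multiplication by $\eta$ is injective on $\pi_1R_1$. Thus $\theta(\eta)=\eta$, and $\theta(f\eta)=f^2\eta$.

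(3) The operation $\psi_H$ is the ring map that classifies the quotient of the formal group by $H$ \cite{AHS}. It acts on $W$ by $\sigma$, and $\psi_{[p]}$ acts by $\sigma^2$. By the Serre--Tate theorem, these operations evaluate a modular form defined over $\Z_p$ on the quotient elliptic curve. So in every $E(s)$ the class $\ell_2(y)$ is the modular form
\[(1-\sigma T_p+p^{w-1}\sigma^2)y=z\]
(cf.\ \cite[Theorem 3.4]{Wilson}). The form $24z$ lifts to $\pi_{2w}R$, and by Proposition~\ref{local}(2) the lift differs from $24\ell_2(y)$ by a torsion class of $\pi_{2w}R_2$. This class dies in the torsion-free group $\pi_{2w}R_{12}$.
\end{proof}

Let $F$ be the fiber of $\slone R\to L_{K(1)\vee K(2)}\slone R$. By chromatic fracture, $F$ is the total fiber of a square
\begin{equation}\label{square}
\begin{tikzcd}
\slone R\arrow[r,"\ell_2"]\arrow[d,"\ell_1"']&R_2\arrow[d]\\
R_1\arrow[r,"b"]&R_{12},
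\end{tikzcd}
\end{equation}
in which the right map is localization and $b$ is the $K(1)$-localization of $\ell_2$.

\begin{prop}\label{trunc}
We have $G(R)\simeq\map(\Z,F)$, and $\pi_nF=0$ for $n\geq4$.
\end{prop}
\begin{proof}
The first claim holds because $\Z$ is $K(1)$- and $K(2)$-acyclic. For an $L_n$-local $\E_\infty$-ring $X$, the fiber of $\glone X\to L_n\glone X$ has no homotopy above degree $n$ (\cite[Theorem 4.11]{AHR}; see also \cite[\S7.2]{BCSY}). Take $X=R$ and $n=2$. Passing to $\slone$ changes this fiber only in degrees $\leq0$, and $F$ is the $p$-completion of the result. Completion raises the bound by at most one.
\end{proof}

\begin{prop}\label{atkin}
For $n=0$ and $n=4$, the operator $U$ preserves $\pi_nR_1$, and $b=\iota\circ(1-U)$ on this group.
\end{prop}
\begin{proof}
We use $v_1$-periodicity to move into high weight, where $\ell_1$ is close to the identity. Fix $x\in\pi_nR_1$ and $N\geq1$, and let a bar denote reduction modulo $p^N$. Note that $\pi_{4m}(R_1/p^N)=(\pi_{4m}R_1)/p^N$.

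Let $v\colon\Sigma^d\Sph/p^N\to\Sph/p^N$ be an Adams self-map with $8\mid d$ \cite[\S12]{Adams}. It acts invertibly on the mod $p^N$ homotopy of any $K(1)$-local spectrum, and it commutes with $b$ and $\iota$. On the groups $\pi_{4m}(\KO/p^N)=\Z/p^N$ it acts by a unit depending only on the parity of $m$. After replacing $v$ by an iterate these units are $1$, so $v$ preserves $q$-expansions modulo $p^N$. Iterating further, we may assume that $p^N|h|$ divides $d$, that $w=(n+d)/2>N$, and that $h^{d/|h|}x$ is congruent modulo $p^N$ to a class $y\in\pi_{2w}R$.

Now $x$ and $y$ have congruent $q$-expansions, so $v\bar x=\bar y=\overline{\ell_1y}$. With $z$ as in Lemma~\ref{logs}(3), the square \eqref{square} gives
\[v\,b(\bar x)=b(\overline{\ell_1y})=\iota(\bar z).\]
Therefore $b(\bar x)=\iota(v^{-1}\bar z)$, and the class $v^{-1}\bar z\in\pi_nR_1/p^N$ has $q$-expansion $(1-U)x$. Let $N\to\infty$. Both claims follow, because $\pi_nR_1$ and $\pi_nR_{12}$ are torsion-free homotopy groups of $p$-complete spectra, hence $p$-adically complete and separated.
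\end{proof}

\section{Facts about the Cartier operator}\label{sec4}

Define two groups of principal parts,
\[P=\pi_4R_1/\pi_4R,\qquad P'=\pi_4R_1/\ell_1(\pi_4R).\]
On $\pi_4R_1$ we have $\ell_1\equiv1\pmod p$. So by \eqref{pf4}, both groups are $p$-complete and torsion-free, and both reduce modulo $p$ to the span of the $dj/(j-s)^n$. By Lemma~\ref{logs}(3), $1-U$ induces a map $P'\to P$.

Recall the Cartier operator $C$ on differentials over $\Fpb((q))$. It is additive and satisfies $C(f^p\alpha)=fC(\alpha)$, $C(df)=0$ and $C(df/f)=df/f$. Thus $C(\sum a_nq^n\,dq/q)=\sum a_{pn}^{1/p}q^n\,dq/q$, and $U\equiv\sigma^2C\pmod p$ in weight $2$. For $s\in S_p$, the function $t=j-s$ is fixed by $\sigma^2$, because $S_p\subset\F_{p^2}$ \cite[Theorem V.3.1]{Silverman}. Hence, for $c\in\Fpb$ and $n\in\Z$,
\begin{equation}\label{U}
U\Big(c\,t^{n}\,\frac{dt}t\Big)\equiv
\begin{cases}c^p\,t^{n/p}\,dt/t&\text{if }p\mid n,\\ 0&\text{otherwise.}\end{cases}
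\end{equation}

\begin{lem}\label{cartier}
The map $1-U\colon P'\to P$ is surjective. Its kernel is a free $\Z_p$-module with a basis $\{\omega_s\}_{s\in S_p}$ such that $\sigma(\omega_s)=\omega_{s^p}$.
\end{lem}
\begin{proof}
Work first modulo $p$. By \eqref{U}, $U$ is locally nilpotent on the span of the $dj/(j-s)^n$ with $n\geq2$, so $1-U$ is bijective there. On each line $\Fpb\cdot dj/(j-s)$ it acts by $c\mapsto c-c^p$, which is surjective with kernel $\F_p$. Since $P'$ and $P$ are complete and torsion-free, $1-U$ is surjective, and any lifts of the forms $dj/(j-s)$ to its kernel are a basis of that kernel.

To find lifts, let $f=j-[s]$, with $[s]$ the Teichm\"uller representative. Put $D=q\,d/dq$ and $\lambda=Df/f\in\pi_4R_1$. As $Vf\equiv f^p\pmod p$, the series $a=\frac1p\log(Vf/f^p)$ lies in $W((q))^\wedge_p$. The identity $DV=pVD$ gives $V\lambda=\lambda+Da$. Apply $U^{n+1}$, using $UV\lambda=\sigma^2\lambda=\lambda$ and $UD=pDU$:
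\[U^n\lambda-U^{n+1}\lambda=p^{n+1}DU^{n+1}a.\]
So $\omega_s=\lim_nU^n\lambda$ exists, is fixed by $U$, and reduces to $dj/(j-s)$. The construction commutes with $\sigma$.
\end{proof}

\begin{lem}\label{cartier2}
At $p=2$, the operator $U$ preserves $B$, and $1-U$ is bijective on $B_1/B$.
\end{lem}
\begin{proof}
Since $dq/q\equiv dj/j$, formula \eqref{U} says that $U(cj^{2n})=c^2j^n$ and $U(cj^{2n+1})=0$. So $U$ preserves $B$, and by \eqref{pf0} it is locally nilpotent on $B_1/B$.
\end{proof}

\section{$\map(\Z,\slone R)$}\label{sec5}

Put $I'=\fib(\ell_1\colon\slone R\to R_1)$ and $I=\fib(R\to R_1)$. Chromatic fracture for $R$ identifies $I$ with $\fib(R_2\to R_{12})$, so \eqref{square} gives a fiber sequence
\[F\longrightarrow I'\xrightarrow{\ u\ }I.\]
By Proposition~\ref{atkin}, $u$ acts as $1-U$ on the classes that come from $\pi_4R_1$. Since $b$ commutes with multiplication by $\eta$, the same holds for the classes that come from $\pi_1R_1$ and $\pi_2R_1$.

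We have $\pi_3R_1=\pi_5R_1=0$, and both $\ell_1$ and the localization map are injective on $\pi_2R$ and $\pi_4R$. Hence $\pi_4I=\pi_2I=\pi_2I'=0$, and the long exact sequence for $F$ breaks into two pieces:
\begin{gather}
0\to\pi_3F\to\pi_3I'\xrightarrow{u}\pi_3I\to\pi_2F\to0,\label{top}\\
0\to\pi_1F\to\pi_1I'\xrightarrow{u}\pi_1I\to\pi_0F\to\pi_0I'\xrightarrow{u}\pi_0I.\label{bottom}
\end{gather}

\subsection{Degrees $2$ and $3$}

\begin{prop}\label{F23}
We have $\pi_2F=0$, and $\pi_3F$ is isomorphic to the permutation module $\Z_p^{S_p}$ of $\sigma$.
\end{prop}
\begin{proof}
The middle map of \eqref{top} lies in a map of short exact sequences
\[\begin{tikzcd}
0\arrow[r]&P'\arrow[r]\arrow[d,"1-U"]&\pi_3I'\arrow[r]\arrow[d,"u"]&\pi_3R\arrow[r]\arrow[d,"\bar u"]&0\\
0\arrow[r]&P\arrow[r]&\pi_3I\arrow[r]&\pi_3R\arrow[r]&0.
\end{tikzcd}\]
If $p\geq5$ then $\pi_3R=0$, and Lemma~\ref{cartier} finishes the proof.

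Let $p\leq3$, so that $\pi_3R=W/24$. Multiplication by $p$ on the two rows gives connecting maps $\delta',\delta$ from the $p$-torsion subgroup $(\pi_3R)[p]$ to $P'/p=P/p$. Up to sign, each is computed by extending a class over the Moore space $M=S^3\cup_pe^4$ and composing to $R_1$, which gives an element of $[M,R_1]=\pi_4R_1/p$. As $\ell_1$ is the identity on this group, $\delta'=\delta$. Thus $\delta\bar u=(1-U)\delta$.

The $\Fpb$-line $(\pi_3R)[p]$ is spanned by the image of an element of order $p$ in $\pi_3\Sph$, and we may form its extension over $M$ in $\Sph$. This extension is nonzero in $[M,\KO]=\F_p$, because the real $e$-invariant is injective on $\pi_3\Sph$ \cite[\S7]{Adams}. Its $q$-expansion is therefore a nonzero constant, that is, a nonzero multiple of $dq/q\equiv-dj/j$. Since $\delta$ is $W$-linear, it is an isomorphism onto $\Fpb\cdot dj/j$.

It follows from \eqref{U} that $\bar u$ acts on $(\pi_3R)[p]$ as $c\mapsto c-c^p$. Multiplication by powers of $p$ identifies each nonzero quotient in the $p$-adic filtration of $W/24$ with $(\pi_3R)[p]$. So $\bar u$ is surjective with finite kernel. By Lemma~\ref{cartier} and the snake lemma, $\pi_2F=0$ and $\Z_p\omega_0$ has finite index in $\pi_3F$. Finally, $\pi_3I'$ is torsion-free, because $P'$ is torsion-free and $\delta'$ is injective. Hence $\pi_3F\cong\Z_p$, with trivial action of $\sigma$.
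\end{proof}

\subsection{Degrees $0$ and $1$}

Write $\wp(f)=f+f^2$.

\begin{prop}\label{F01}
If $p$ is odd, then $\pi_0F=\pi_1F=0$. If $p=2$, then $\pi_0F=B/\wp B$, and $\pi_1F$ maps isomorphically onto $\{0,\eta\}\subset\pi_1\slone R$.
\end{prop}
\begin{proof}
For odd $p$, the groups $\pi_1$ and $\pi_2$ of $R$ and $R_1$ vanish, so $\pi_0I'=\pi_1I'=\pi_1I=0$. Let $p=2$. Then $\pi_1I=\pi_0I=B_1/B$. Lemma~\ref{logs}(2) gives $\pi_0I'=B_1/\wp B$ and an exact sequence
\[0\to B_1/B\to\pi_1I'\to\{0,\eta\}\to0.\]
By Lemma~\ref{cartier2}, $u$ maps the subgroup $B_1/B$ isomorphically onto $\pi_1I$. By the same lemma, the kernel of $1-U\colon B_1/\wp B\to B_1/B$ is $B/\wp B$. Now use \eqref{bottom}.
\end{proof}

\subsection{Maps from $\Z$}

\begin{prop}\label{GR}
The map $\pi_nG(R)\to\pi_nF$ is an isomorphism for $n=0$ and $n=3$, and $\pi_nG(R)=0$ for all other $n\geq0$.
\end{prop}
\begin{proof}
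By Proposition~\ref{trunc} there is a convergent Atiyah--Hirzebruch spectral sequence
\[H^i(\Z;\pi_tF)\Longrightarrow\pi_{t-i}G(R).\]
The spectrum $\Z$ has integral homology $\Z,0,\Z/2,0,\Z/6$ in degrees $0$ to $4$. So the only nonzero terms of total degree $\geq0$ are the groups $\pi_tF$ on the line $i=0$, and $H^3(\Z;\pi_3F)=\pi_3F/2$. For odd $p$ this proves the claim.

Let $p=2$. The generator of $\pi_1F$ does not survive, by Lemma~\ref{J}. It must therefore kill $H^3(\Z;\pi_3F)=\Z/2$, which is its only possible target. Since $\pi_2F=0$ and $H^4(\Z;\pi_3F)=0$, the only possible differential on $\pi_0F$ is $d_2$, which is the action of the Hopf map $\pi_0F\to\pi_1F$. This vanishes, because $\pi_1F$ injects into $\pi_1\slone R$ and $\pi_0\slone R=0$.
\end{proof}

\section{Assembling the primes}\label{sec6}

\subsection{Frobenius fixed points}

\begin{prop}\label{Gp}
We have $\pi_2G(\T^\wedge_p)\cong\pi_3G(\T^\wedge_p)\cong\Z_p^{N_p}$, and $\Tmf\to\TMF$ induces isomorphisms on these groups. The only other nonzero homotopy group in degrees $\geq0$ is
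\[\pi_0G(\TMF^\wedge_2)=\bigoplus_{n\geq1\text{ odd}}\F_2\cdot j^n.\]
\end{prop}
\begin{proof}
The map $1-\sigma$ on $W$ is surjective with kernel $\Z_p$. So $\slone\T^\wedge_p$ is the fiber of $1-\sigma$ on $\slone R$, and there are exact sequences
\[0\to(\pi_{n+1}G(R))_\sigma\to\pi_nG(\T^\wedge_p)\to(\pi_nG(R))^\sigma\to0.\]
The invariants and the coinvariants of $\Z_p^{S_p}$ are both $\Z_p^{N_p}$. The map $\Tmf\to\TMF$ induces isomorphisms on $\pi_3R$ and, by \eqref{pf4}, on $P$ and $P'$. It therefore induces an isomorphism on $\pi_3F$.

It remains to find $(B/\wp B)^\sigma$ at $p=2$. If $B=\overline\F_2$, then $B/\wp B=0$. If $B=\overline\F_2[j]$, then each class has a unique representative $\sum_{n\text{ odd}}c_nj^n$, and $\sigma$ acts on the coefficients.
\end{proof}

\subsection{Arithmetic fracture}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Let $Q$ be the cofiber of $\slone\T\to\prod_p\slone\T^\wedge_p$, and let $M_w$ be the group of integral modular forms of weight $w$. This group is free, and it is zero for odd $w$. For $n\geq1$, Proposition~\ref{groups} shows that $\pi_n\T$ is the sum of a free group and a group of finite exponent. So $\pi_nQ=(\prod_p(\pi_n\T)^\wedge_p)/\pi_n\T$ is a rational vector space, and it does not see kernels and cokernels of finite exponent. The only nonzero homotopy groups of $Q$ are thus
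\[\pi_{4k}Q=\Big(\prod_p(M_{2k})^\wedge_p\Big)\Big/M_{2k},\qquad k\geq1.\]
For $\TMF$, the group $M_{2k}$ is free of rank one over $\Z[j]$, so $\pi_{4k}Q\cong A$. For $\Tmf$ we get $(\widehat\Z/\Z)^{d_k}$, with $d_1=0$.

Since $Q$ is rational, $\map(\Z,Q)\simeq Q$. We obtain a fiber sequence $G(\T)\to\prod_pG(\T^\wedge_p)\to Q$, whose middle term is $3$-truncated and whose last term is $4$-connective. With Corollary~\ref{sl}, this gives exact sequences
\[0\to\pi_{n+1}Q\to\pi_n\Gm\T\to\prod_p\pi_nG(\T^\wedge_p)\to0\qquad(n\geq0).\]
They split because $\pi_{n+1}Q$ is divisible. Every $\Z$-module spectrum is the sum of its shifted homotopy groups, so Proposition~\ref{Gp} yields the stated decompositions of $\Gm\TMF$ and $\Gm\tmf$.

Finally, compare these sequences along $\Tmf\to\TMF$ for $n\geq1$. The map on the right-hand terms is an isomorphism. The holomorphic forms of a given weight are a direct summand of the weakly holomorphic ones, so the map on the left-hand terms is injective with rational cokernel. For $n=3$ this cokernel is $A$.
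\end{proof}

\end{document}
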